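\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{chunk}[theorem]{\hspace*{-1.065ex}\bf}

\numberwithin{equation}{theorem}

\newcommand{\lra}{\longrightarrow}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Spec}{Spec}
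\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[Factors of a tensor product]
{Projective dimension of the factors\\ of a tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wiegand asked whether a tensor product of finite projective dimension must have a factor of finite projective dimension. Examples of Celikbas, Dey, and Kobayashi show that this can fail. We settle the question over each local ring: the answer is yes precisely when the ring is regular or has depth at most one. We also prove that a higher tensor power of a module has projective dimension at most one if and only if the module has a Smith normal form with non-zerodivisors as invariant factors. Finally, we construct counterexamples in which both factors are syzygies of arbitrarily high order.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ and $N$ be nonzero finitely generated modules over a local ring $R$, and suppose that $M\otimes_RN$ has finite projective dimension. R.~Wiegand asked whether $M$ or $N$ must then have finite projective dimension. Celikbas, Dey, and Kobayashi \cite{CDK} took up this question and showed that
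\begin{enumerate}
\item there are examples in which both modules have infinite projective dimension, but
\item if one of the modules is totally reflexive, then both have finite projective dimension.
\end{enumerate}
Thus the answer depends on the ring. It is clearly yes when $R$ is regular. It is also yes when $R$ has depth zero, for then $M\otimes_RN$ is free, and hence so are its factors. We determine all the rings for which the answer is yes: by Theorem~\ref{thm:main}, they are the regular rings and the rings of depth at most one. The list is the same if one considers only tensor powers of a single module.

The affirmative half is proved in Section~\ref{sec:one}. Theorem~\ref{thm:one} says that, over any local ring, a tensor product of projective dimension at most one has a factor of projective dimension at most one. There are no further hypotheses on the ring or on the modules; to our knowledge the result is new even for one-dimensional domains. The proof consists in tensoring the relations of one factor with a general generator of the other. Repeating this step leads to Theorem~\ref{thm:smith}: for $n\ge2$, one has $\pd_R(\otimes^n_RM)\le1$ if and only if $M$ is the direct sum of a free module and of modules $R/(d_i)$, where the $d_i$ are non-zerodivisors, each dividing the next.

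Section~\ref{sec:infinite} contains the examples. Over every singular ring of depth at least two we exhibit a module of infinite projective dimension whose higher tensor powers all have projective dimension two. We then show that the hypothesis in (2) cannot be traded for a syzygy condition of any fixed order: for each $t$ there is a normal complete intersection with two $t^{\text{th}}$ syzygies, both of infinite projective dimension, whose tensor product has finite projective dimension. For modules subject to such conditions we do not obtain a complete classification; see Question~\ref{quest}.

In what follows $(R,\fm,k)$ is a commutative Noetherian local ring, and modules are finitely generated. The zero module has projective dimension $-\infty$ and depth $\infty$.

\section{Tensor products of projective dimension one}
\label{sec:one}

The goal of this section is to recover information about $M$ and $N$ from the fact that the relations of $M\otimes_RN$ form a free module.

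\begin{notation}
\label{not:relations}
Write $\nu_R(M)$ for the minimal number of generators of $M$. Given nonzero $R$-modules $M$ and $N$, fix exact sequences
\[
0\lra U\lra F\lra M\lra 0
\qquad\text{and}\qquad
0\lra V\lra G\lra N\lra 0
\]
with $F$ and $G$ free of ranks $p=\nu_R(M)$ and $q=\nu_R(N)$. We view $U\otimes_RG$ and $F\otimes_RV$ as submodules of $F\otimes_RG$. Their sum
\[
W:=U\otimes_RG+F\otimes_RV
\]
is the kernel of the surjection $F\otimes_RG\to M\otimes_RN$.
\end{notation}

The standard facts in the next paragraph can be found in, or read off from, \cite[Sections 1.3 and 1.4]{BH}.

\begin{chunk}
\label{ch:rank}
\textbf{Rank and projective dimension.}
Let $Q$ be the total quotient ring of $R$. A module $L$ is \emph{torsion} if $Q\otimes_RL=0$, and \emph{torsion-free} if $L\to Q\otimes_RL$ is injective. If there is an exact sequence $0\to R^a\to R^p\to L\to0$, then $Q\otimes_RL$ is free of rank $p-a$, and this number is the \emph{rank} of $L$.

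By the Auslander--Buchsbaum formula, a nonzero module $L$ of finite projective dimension satisfies $\pd_RL=\depth R-\depth_RL$.

If $M$ and $N$ are nonzero and $\Tor^R_i(M,N)=0$ for all $i\ge1$, then the tensor product of their minimal free resolutions is a minimal free resolution of $M\otimes_RN$. In that case
\begin{equation}
\label{eq:additive}
\pd_R(M\otimes_RN)=\pd_RM+\pd_RN\,.
\end{equation}
\end{chunk}

\begin{chunk}
\label{ch:infinite}
\textbf{Enlarging the residue field.}
The local ring $R[z]_{\fm R[z]}$ is faithfully flat over $R$, its maximal ideal is extended from $\fm$, and its residue field is infinite. Passing to it commutes with tensor products and preserves minimal free resolutions. It also preserves and reflects inclusions between ideals, and the property of being a principal ideal.

When $k$ is infinite, a nonempty Zariski open subset of a finite-dimensional $k$-vector space is not contained in any finite union of proper subspaces. In particular, it spans the space.
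\end{chunk}

\begin{lemma}
\label{lem:bilinear}
Let $k$ be an infinite field and $\beta\colon X\times Y\to Z$ a bilinear map of finite-dimensional $k$-vector spaces, with $Y\ne0$. There exist a subspace $X_0\subseteq X$ and a nonempty Zariski open subset $O\subseteq Y\setminus\{0\}$ such that
\begin{enumerate}[\quad\rm(1)]
\item $\beta(-,y)$ is injective on $X_0$ for each $y\in O$, and
\item $\beta(X_0\times Y)$ and $\beta(X\times Y)$ span the same subspace of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $y_0\ne0$ for which the rank of $\beta(-,y_0)$ is as large as possible, and let $X_0$ be a complement to the kernel of this map. Let $O$ be the set of nonzero $y$ for which $\beta(-,y)$ is injective on $X_0$; it is open and contains $y_0$. For $y\in O$ the maximality of the rank forces $\beta(X,y)=\beta(X_0,y)$. Since $O$ spans $Y$, this gives (2).
\end{proof}

\begin{proposition}
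\label{prop:general}
Assume that $k$ is infinite. Let $M$ and $N$ be nonzero $R$-modules with $\pd_R(M\otimes_RN)\le1$. After interchanging $M$ and $N$ if necessary, one has the following:
\begin{enumerate}[\quad\rm(1)]
\item Either $M$ is torsion and $\pd_RM=1$, or both $M$ and $N$ have projective dimension at most one and positive rank.
\item There is a nonempty Zariski open set $O$ of nonzero vectors in $N/\fm N$ such that, for each $g\in N$ with residue class in $O$, the map
\[
M\lra M\otimes_RN\,,\qquad m\mapsto m\otimes g\,,
\]
is injective, and $\pd_R(M\otimes_R(N/Rg))\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Notation~\ref{not:relations}. The hypothesis says that $W$ is free. Apply Lemma~\ref{lem:bilinear} to the bilinear map
\[
U/\fm U\times G/\fm G\lra W/\fm W
\]
induced by $(u,g)\mapsto u\otimes g$. This gives an open set $O$ in $G/\fm G=N/\fm N$ and a subspace of $U/\fm U$. Lift a basis of the subspace to elements $u_1,\dots,u_a$ of $U$, and let $U_0$ be the submodule they generate. Part (2) of the lemma yields
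\begin{equation}
\label{eq:span}
U\otimes_RG\subseteq U_0\otimes_RG+\fm W\,.
\end{equation}

Let $g\in G$ have residue class in $O$. By part (1) of the lemma, the elements $u_1\otimes g,\dots,u_a\otimes g$ are part of a basis of $W$. Since $g$ is part of a basis of $G$, the map $F\to F\otimes_RG$ given by $f\mapsto f\otimes g$ is injective. It follows that $U_0$ is free of rank $a$, and that
\begin{equation}
\label{eq:embed}
U/U_0\ \text{ embeds in the free module }\ W/(U_0\otimes g)\,.
\end{equation}
In particular, if $U/U_0$ is torsion, then $U=U_0$.

The same construction on the other side gives a free submodule $V_0\subseteq V$, say of rank $b$, such that $F\otimes_RV\subseteq F\otimes_RV_0+\fm W$ and $V/V_0$ embeds in a free module. Together with \eqref{eq:span} and Nakayama's lemma, this shows that
\[
W=U_0\otimes_RG+F\otimes_RV_0\,.
\]
Set $M_0=F/U_0$ and $N_0=G/V_0$. These modules have projective dimension at most one, their ranks are $p-a$ and $q-b$, and the equality above means that the composite of the natural surjections
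\begin{equation}
\label{eq:composite}
M_0\otimes_RN_0\lra M\otimes_RN_0\lra M\otimes_RN
\end{equation}
is bijective.

\medskip

(1) Suppose first that one of $M_0$ and $N_0$ is torsion; we may assume that it is $M_0$. Its submodule $U/U_0$ is then torsion, so $U=U_0$. Hence $M=M_0$ is a nonzero torsion module of projective dimension one.

Now suppose that $M_0$ and $N_0$ have positive rank. The first map in \eqref{eq:composite} is bijective and $Q\otimes_RN_0$ is a nonzero free $Q$-module, so $Q\otimes_RM_0\to Q\otimes_RM$ is bijective. Thus $U/U_0$ is torsion, and again $U=U_0$. By symmetry $V=V_0$, so that $M=M_0$ and $N=N_0$.

\medskip

(2) In both cases above we found that $U=U_0$. In the second case we shrink $O$, as follows. For $\fp\in\Ass R$ the module $N_\fp$ is nonzero and free. Hence the kernel of $N\to N_\fp/\fp N_\fp$ is a proper submodule of $N$, and its image in $N/\fm N$ is a proper subspace. Remove these finitely many subspaces from $O$.

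Let $g\in N$ have residue class in $O$, and use the same letter for a lift to $G$. Let $L$ be the kernel of $M\to M\otimes_RN$, $m\mapsto m\otimes g$. Then $L_\fp=0$ for each $\fp\in\Ass R$: in the first case because $M_\fp=0$, and in the second because $g$ is part of a basis of $N_\fp$. On the other hand,
\[
L\cong\frac{W\cap(F\otimes g)}{U\otimes g}\subseteq\frac{W}{U\otimes g}\,,
\]
and the module on the right is free, by \eqref{eq:embed}. Therefore $\Ass L\subseteq\Ass R$, and so $L=0$. This proves the injectivity, and also that $W\cap(F\otimes g)=U\otimes g$. The latter equality gives an exact sequence
\[
0\lra W/(U\otimes g)\lra F\otimes_R(G/Rg)\lra M\otimes_R(N/Rg)\lra0\,,
\]
which is a free resolution of length at most one.
\end{proof}

\begin{theorem}
\label{thm:one}
Let $R$ be a local ring, and let $M$ and $N$ be nonzero $R$-modules with $\pd_R(M\otimes_RN)\le1$.
\begin{enumerate}[\quad\rm(1)]
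\item If $M\otimes_RN$ is torsion, then $M$ or $N$ is a torsion module of projective dimension one.
\item If $M\otimes_RN$ is not torsion, then $\pd_RM\le1$ and $\pd_RN\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The hypotheses and conclusions can be read off from minimal free resolutions, so by \ref{ch:infinite} we may assume that $k$ is infinite. In the first alternative of Proposition~\ref{prop:general}(1) the module $M\otimes_RN$ is torsion, and in the second it has positive rank. The result follows.
\end{proof}

In case (1) the other factor need not have finite projective dimension:

\begin{example}
Suppose that $R$ is not regular and that $x\in\fm$ is a non-zerodivisor. The module $R/x\fm$ has infinite projective dimension, since $x\fm\cong\fm$. However, $(R/x\fm)\otimes_RR/(x)\cong R/(x)$.
\end{example}

Over a one-dimensional Gorenstein ring torsion-free modules are totally reflexive, and there the next result is contained in the theorem of \cite{CDK} quoted in the introduction.

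\begin{corollary}
Let $R$ be a local ring of depth one and $M$ a torsion-free $R$-module. If $\pd_R(M\otimes_RN)<\infty$ for some nonzero $R$-module $N$, then $M$ is free.
\end{corollary}

\begin{proof}
We may assume that $M\ne0$. As $\depth_RM\ge1$, it suffices to prove that $\pd_RM$ is finite. We have $\pd_R(M\otimes_RN)\le1$, so Theorem~\ref{thm:one} applies, and in case (2) we are done. In case (1) it is $N$ that is torsion of projective dimension one. Then $\Tor_1^R(M,N)$ is a torsion submodule of a direct sum of copies of $M$, and hence is zero. Now use \eqref{eq:additive}.
\end{proof}

\subsection*{Tensor powers}
Part (2) of Proposition~\ref{prop:general} allows one to remove generators from the two factors, one at a time. We use it to compare their presentation matrices.

For a nonzero module $M$, let $I(M)$ be the ideal generated by the entries of a presentation matrix with $\nu_R(M)$ rows. It is a Fitting ideal of $M$, so the choice of matrix is immaterial, and it is zero exactly when $M$ is free. The description of $W$ in Notation~\ref{not:relations} shows that $I(M\otimes_RN)=I(M)+I(N)$.

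\begin{proposition}
\label{prop:ideals}
If $M$ and $N$ are nonzero $R$-modules with $\pd_R(M\otimes_RN)\le1$, then at least one of the following holds:
\begin{enumerate}[\quad\rm(a)]
\item $I(M)\subseteq\fm I(N)$;
\item $I(N)\subseteq\fm I(M)$;
\item $I(M)=I(N)$, and this ideal is principal.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{ch:infinite} we may assume that $k$ is infinite. We use induction on $\nu_R(M)+\nu_R(N)$. The assertion is symmetric, so we may order the modules as in Proposition~\ref{prop:general}.

Suppose first that $N$ is cyclic, say $N=R/\fb$, so that $I(N)=\fb$. By Proposition~\ref{prop:general}(2) the module $M$ embeds in $M/\fb M$, and hence $\fb M=0$. Let
\[
0\lra R^a\xrightarrow{\ \varphi\ }R^p\lra M\lra0
\]
be a minimal free resolution; note that $a\le p$. For each $f\in\fb$ there is a map $\alpha\colon R^p\to R^a$ with $\varphi\alpha=f\cdot\mathrm{id}$. In particular $\fb\subseteq I(M)$. Assume that (b) fails, and choose $f\in\fb\setminus\fm I(M)$. If $k\otimes_R\alpha$ were not injective, some $e\in R^p\setminus\fm R^p$ would satisfy $\alpha(e)\in\fm R^a$. Then $fe\in\fm I(M)R^p$, contrary to the choice of $f$. Thus $k\otimes_R\alpha$ is injective, so $a=p$ and $\alpha$ is invertible. Therefore $\varphi=f\alpha^{-1}$, and $I(M)=(f)=\fb$. This is (c).

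Now suppose that $\nu_R(N)\ge2$. Choose $g_1,g_2\in N$ whose residue classes lie in $O$ and are linearly independent, and extend them to a minimal generating set of $N$. For $j=1,2$ the module $N_j=N/Rg_j$ is minimally generated by $\nu_R(N)-1$ elements, and one gets a presentation matrix for it by deleting row $j$ from one for $N$. Hence
\[
I(N)=I(N_1)+I(N_2)\,.
\]
By Proposition~\ref{prop:general}(2), the induction hypothesis applies to $M$ and $N_j$. If (a) holds for one of these two pairs, it holds for $M$ and $N$. Otherwise each $I(N_j)$ is contained in $\fm I(M)$, or is principal and equal to $I(M)$. The same is then true of their sum, so (b) or (c) holds.
\end{proof}

\begin{theorem}
\label{thm:smith}
For a module $M$ over a local ring $R$, these conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $\pd_R(\otimes^n_RM)\le1$ for some $n\ge2$.
\item $\pd_R(\otimes^n_RM)\le1$ for every $n\ge1$.
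\item There are integers $r,s\ge0$ and non-zerodivisors $d_1,\dots,d_s$ in $\fm$, each dividing the next, such that
\[
M\cong R^r\oplus R/(d_1)\oplus\dots\oplus R/(d_s)\,.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
If (3) holds, then every tensor power of $M$ is a direct sum of copies of $R$ and of the modules $R/(d_i)$. Thus (3)$\implies$(2), and (2)$\implies$(1) is clear.

We prove that (1)$\implies$(3) by induction on $\nu_R(M)$. We may assume that $M$ is not free, so that $I(M)\ne0$. The module $N=\otimes_R^{n-1}M$ satisfies $I(N)=I(M)$. Nakayama's lemma therefore rules out (a) and (b) in Proposition~\ref{prop:ideals}, and $I(M)$ is principal. Since $R$ is local, this ideal is generated by a single entry $d_1$ of a minimal presentation matrix. Clearing the row and the column of that entry gives a decomposition
\[
M\cong R/(d_1)\oplus M'\,,
\]
where $M'=0$ or $I(M')\subseteq(d_1)$. Both $R/(d_1)$ and $\otimes^n_RM'$ are direct summands of $\otimes^n_RM$, so they have projective dimension at most one. Hence the nonzero ideal $(d_1)$ is free, that is, $d_1$ is a non-zerodivisor. By induction $M'$ has a decomposition as in (3), say with elements $d_2,\dots,d_s$. These lie in $I(M')$, so $d_1$ divides them.
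\end{proof}

\section{Factors of infinite projective dimension}
\label{sec:infinite}

A submodule of $M$ may map to zero in $M\otimes_RN$, and then the tensor product says nothing about it. The examples in this section come from hiding a copy of the residue field in this way. The vanishing is checked by moving the coefficients of a relation from one tensor factor to another, a device used to produce torsion in \cite[Proposition 2.2]{CIPW}.

\begin{chunk}
\label{ch:module}
\textbf{An extension of $S^d$ by $k$.}
Let $x_1,\dots,x_d$ be an $R$-regular sequence in $\fm$, with $d\ge1$. Set $J=(x_1,\dots,x_d)$ and $S=R/J$, and let $e_1,\dots,e_d$ be the standard basis of $R^d$. The elements $x_ie_l$ minimally generate $JR^d$, so there is a homomorphism $JR^d\to k$ sending $x_ie_l$ to the Kronecker symbol $\delta_{il}$. Pushing out the inclusion $JR^d\subseteq R^d$ along this map yields an exact sequence
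\begin{equation}
\label{eq:extension}
0\lra k\lra A\lra S^d\lra0\,.
\end{equation}
Let $s\in A$ be the image of $1\in k$. The images of the $e_l$, denoted by the same letters, generate $A$ and satisfy
\begin{equation}
\label{eq:delta}
x_ie_l=\delta_{il}\,s\qquad\text{for }1\le i,l\le d\,.
\end{equation}
One has $\pd_RS=d$. If $R$ is not regular, then $\pd_Rk=\infty$, and \eqref{eq:extension} shows that $\pd_RA=\infty$.
\end{chunk}

\begin{lemma}
\label{lem:powers}
If $d\ge2$, then $\otimes^n_RA\cong S^{d^n}$ for each $n\ge2$.
\end{lemma}

\begin{proof}
Given $l$, choose $i\ne l$. By \eqref{eq:delta}, in $A\otimes_RA$ we have
\[
s\otimes e_l=x_ie_i\otimes e_l=e_i\otimes x_ie_l=0\,.
\]
Hence every elementary tensor in $\otimes^n_RA$ with $s$ as one of its entries is zero. These tensors generate the kernel of the surjection $\otimes^n_RA\to\otimes^n_R(S^d)$, which is therefore bijective.
\end{proof}

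We can now answer Wiegand's question over each local ring.

\begin{theorem}
\label{thm:main}
For a local ring $R$, these conditions are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $R$ is regular or $\depth R\le1$.
\item For all $R$-modules $M$ and $N$, if $\pd_R(M\otimes_RN)$ is finite, then $\pd_RM$ or $\pd_RN$ is finite.
\item For every $n\ge2$ and every $R$-module $M$, if $\pd_R(\otimes^n_RM)$ is finite, then so is $\pd_RM$.
\item There is an $n\ge2$ such that, for every $R$-module $M$, if $\pd_R(\otimes^n_RM)$ is finite, then so is $\pd_RM$.
\end{enumerate}
\end{theorem}

\begin{proof}
Over a regular ring every module has finite projective dimension. If $\depth R\le1$, then any finite projective dimension is at most one, and Theorem~\ref{thm:one} applies. Thus (1)$\implies$(2).

The implication (2)$\implies$(3) follows by induction on $n$, on writing $\otimes^n_RM$ as $M\otimes_R(\otimes^{n-1}_RM)$, and (3)$\implies$(4) is clear.

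Finally, suppose that $R$ is not regular and has depth at least two. Take $d=2$ in \ref{ch:module}. Then $\pd_RA=\infty$, whereas $\pd_R(\otimes^n_RA)=2$ for every $n\ge2$, by Lemma~\ref{lem:powers}. Hence (4)$\implies$(1).
\end{proof}

\subsection*{Syzygies}
The module $A$ is torsion and has depth zero, so one might hope that such examples disappear when the factors are torsion-free, or reflexive. We show that they do not.

\begin{chunk}
\label{ch:serre}
\textbf{Serre's conditions.}
An $R$-module $L$ \emph{satisfies $(S_t)$} if
\[
\depth_{R_\fp}L_\fp\ge\min\{t,\depth R_\fp\}\qquad\text{for each }\fp\in\Spec R\,.
\]
By the depth lemma \cite[Proposition 1.2.9]{BH}, if $0\to L'\to P\to L\to0$ is exact, $L$ satisfies $(S_t)$, and $P$ satisfies $(S_{t+1})$, then $L'$ satisfies $(S_{t+1})$. In particular, every $t^{\text{th}}$ syzygy satisfies $(S_t)$. The converse holds when $R$ is Gorenstein; see \cite[Theorem 3.8]{EG}. Over such a ring $(S_1)$ means torsion-free, $(S_2)$ means reflexive, and $(S_{\dim R})$ means totally reflexive.
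\end{chunk}

\begin{chunk}
\label{ch:koszul}
\textbf{Koszul cokernels.}
In the setting of \ref{ch:module}, let $(K,\partial)$ be the Koszul complex on $x_1,\dots,x_d$, and set
\[
C_j=\Coker(\partial_{j+1}\colon K_{j+1}\to K_j)\qquad\text{for }0\le j\le d-1\,.
\]
Then $C_j$ is the $j^{\text{th}}$ syzygy of $S$, so it is nonzero, has finite projective dimension, and satisfies $(S_j)$. Writing $(-)^*=\Hom_R(-,R)$, the self-duality of $K$ gives
\begin{equation}
\label{eq:transpose}
\Coker(\partial_{j+1}^*)\cong C_{d-1-j}\,.
\end{equation}
\end{chunk}

\begin{lemma}
\label{lem:koszul}
For $0\le i,j\le d-1$, the modules $A\otimes_RC_j$ and $C_i\otimes_RC_j$ have finite projective dimension.
\end{lemma}

\begin{proof}
The module $C_j$ has generators $v_E$ indexed by the $j$-element subsets $E$ of $\{1,\dots,d\}$. Given $E$, choose $l\notin E$ and put $E'=E\cup\{l\}$. In $C_j$ there is the Koszul relation
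\[
\sum_{h\in E'}\pm\, x_h\,v_{E'\setminus\{h\}}=0\,.
\]
Tensoring it with $e_l$ and using \eqref{eq:delta}, we get $s\otimes v_E=0$ in $A\otimes_RC_j$. Hence $A\otimes_RC_j\cong S^d\otimes_RC_j$. This is a free $S$-module, because $\partial(K)\subseteq JK$, so its projective dimension over $R$ is finite.

For $n\ge1$, dimension shifting gives $\Tor^R_n(C_i,C_j)\cong\Tor^R_{n+i+j}(S,S)$, which is again a free $S$-module. Thus the tensor product of finite free resolutions of $C_i$ and $C_j$ is a bounded complex of free modules whose homology in each positive degree has finite projective dimension. By descending induction on the degree, all its modules of boundaries have finite projective dimension. Hence so does its homology in degree zero, which is $C_i\otimes_RC_j$.
\end{proof}

The next lemma is a standard construction from the theory of pure exact sequences, see Warfield \cite{Wa}; the module $T$ is the transpose of $C$ in the sense of Auslander and Bridger \cite{AB}. We include the short proof.

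\begin{lemma}
\label{lem:pure}
Let $\theta\colon P_1\to P_0$ be a map of free $R$-modules, and set $C=\Coker\theta$ and $T=\Coker\theta^*$. For each $R$-module $L$ there is an exact sequence
\[
0\lra L'\lra P\lra L\lra0\,,
\]
with $P$ a finite direct sum of copies of $T$ and $R$, that stays exact under $-\otimes_RC$.
\end{lemma}

\begin{proof}
Finite generating sets for $\Hom_R(T,L)$ and for $L$ define a surjection $P\to L$, with $P$ of the required form, such that $\Hom_R(T,P)\to\Hom_R(T,L)$ is surjective. Let $L'$ be its kernel. For any $R$-module $Y$ there is a natural exact sequence
\[
0\lra\Hom_R(T,Y)\lra Y\otimes_RP_1\xrightarrow{\ Y\otimes\theta\ }Y\otimes_RP_0\lra Y\otimes_RC\lra0\,.
\]
The snake lemma therefore gives an exact sequence
\[
\Hom_R(T,P)\lra\Hom_R(T,L)\lra L'\otimes_RC\lra P\otimes_RC\,.
\]
The first map is surjective, so the last one is injective.
\end{proof}

\begin{theorem}
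\label{thm:syzygies}
Let $R$ be a local ring that is not regular, and let $a,b\ge0$ be integers with $a+b<\depth R$. There are nonzero $R$-modules $M$ and $N$, satisfying $(S_a)$ and $(S_b)$ respectively, such that
\[
\pd_RM=\infty\,,\qquad\pd_RN<\infty\,,\qquad\text{and}\qquad\pd_R(M\otimes_RN)<\infty\,.
\]
\end{theorem}

\begin{proof}
Choose a regular sequence of length $d=a+b+1$ in $\fm$, and set $N=C_b$. Apply Lemma~\ref{lem:pure} repeatedly with $\theta=\partial_{b+1}$, starting from $A_0=A$. In view of \eqref{eq:transpose}, this produces exact sequences
\[
0\lra A_{n+1}\lra P^{(n)}\lra A_n\lra0\qquad\text{for }n\ge0\,,
\]
which stay exact under $-\otimes_RN$, and in which $P^{(n)}$ is a direct sum of copies of $C_a$ and $R$.

Each $P^{(n)}$ has finite projective dimension and $A_0$ does not, so $\pd_RA_n=\infty$ for all $n$. By Lemma~\ref{lem:koszul} the modules $P^{(n)}\otimes_RN$ and $A_0\otimes_RN$ have finite projective dimension, and hence so does each $A_n\otimes_RN$. Finally, each $P^{(n)}$ satisfies $(S_a)$, so $A_n$ satisfies $(S_n)$ for $n\le a$, by \ref{ch:serre}. Take $M=A_a$.
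\end{proof}

For a singular Gorenstein ring of positive dimension $d$, the case $a=d-1$, $b=0$ shows that the theorem of \cite{CDK} is sharp: its hypothesis, which here reads $(S_d)$, cannot be weakened to $(S_{d-1})$. To make both factors have infinite projective dimension, we use two copies of the ring.

\begin{corollary}
\label{cor:both}
Let $k$ be a field and $t$ a positive integer. There is a normal local domain $R$ containing $k$, which is a complete intersection of codimension two, and there are $t^{\text{th}}$ syzygies $M$ and $N$ over $R$ such that
\[
\pd_RM=\pd_RN=\infty\qquad\text{and}\qquad\pd_R(M\otimes_RN)<\infty\,.
\]
\end{corollary}

\begin{proof}
Let $B$ be the local ring at the origin of the quadric
\[
y_0z_0+y_1z_1+\dots+y_tz_t=0
\]
over $k$. It is not regular and has depth $2t+1$. Theorem~\ref{thm:syzygies} provides nonzero $B$-modules $X$ and $Y$ satisfying $(S_t)$, with $\pd_BX=\infty$ and $\pd_B(X\otimes_BY)<\infty$.

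Let $R$ be the localization of $B\otimes_kB$ at the ideal generated by the two sets of variables. It is a complete intersection of codimension two. The quadric is smooth away from the origin, so the singular locus of $R$ has codimension at least $2t+1$, and $R$ is a normal domain by Serre's criterion.

For nonzero $B$-modules $L$ and $L'$, write $L\boxtimes L'$ for the corresponding localization of $L\otimes_kL'$. Tensoring minimal free resolutions over $k$ shows that
\[
\pd_R(L\boxtimes L')=\pd_BL+\pd_BL'\,.
\]
Thus $M=X\boxtimes Y$ and $N=Y\boxtimes X$ have infinite projective dimension, while that of
\[
M\otimes_RN\cong(X\otimes_BY)\boxtimes(Y\otimes_BX)
\]
is finite.

It remains to check $(S_t)$. Let $\fP$ be a prime ideal of $R$, contracting to $\fp$ and $\fq$ in the two copies of $B$, and let $c$ be the depth of the local ring of $k(\fp)\otimes_kk(\fq)$ at $\fP$. Two applications of the formula for depth under flat base change \cite[Proposition 1.2.16]{BH} give
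\[
\depth\,(L\boxtimes L')_{\fP}=\depth L_\fp+\depth L'_\fq+c\,.
\]
In particular, $\depth R_\fP=\depth B_\fp+\depth B_\fq+c$. If $L$ and $L'$ satisfy $(S_t)$, it follows that
\[
\depth\,(L\boxtimes L')_\fP\ge\min\{t,\depth B_\fp\}+\min\{t,\depth B_\fq\}+c\ge\min\{t,\depth R_\fP\}\,.
\]
Hence $M$ and $N$ satisfy $(S_t)$, and they are $t^{\text{th}}$ syzygies by \ref{ch:serre}.
\end{proof}

Over a Gorenstein domain the bound in Theorem~\ref{thm:syzygies} is also sharp when $b=1$. This is a consequence of the following variant of the theorem of \cite{CDK}.

\begin{proposition}
\label{prop:gorenstein}
Let $R$ be a Gorenstein local domain, $M$ a nonzero $R$-module with $\depth_RM\ge\dim R-1$, and $N$ a nonzero torsion-free $R$-module. If $M\otimes_RN$ has finite projective dimension, then so do $M$ and $N$.
\end{proposition}

\begin{proof}
In Notation~\ref{not:relations}, write $U$ as the direct sum of a free module and a module $U'$ that has no nonzero free summand. The hypothesis on $M$ implies that $U'$ is zero or maximal Cohen--Macaulay. Hence $\Ext^i_R(U',R)=0$ for $i\ge1$, and so $\Ext^1_R(U',L)=0$ whenever $\pd_RL<\infty$. Choose a surjection $P\to W$ with $P$ free. Its kernel has finite projective dimension, so the inclusion $U'\otimes_RG\subseteq W$ lifts to $P$. Every homomorphism $U'\to R$ has image in $\fm$, and therefore
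\begin{equation}
\label{eq:small}
U'\otimes_RG\subseteq\fm W\,.
\end{equation}

The module $W/(F\otimes_RV)$ is the image of the map $U\otimes_RN\to F\otimes_RN$. The target of this map is torsion-free and its kernel $\Tor_1^R(M,N)$ is torsion, so the image is $U\otimes_RN$ modulo torsion. Let $D$ be $U'\otimes_RN$ modulo torsion. Projecting onto this summand gives a homomorphism $W\to D$ that maps $U'\otimes_RG$ onto $D$. By \eqref{eq:small} and Nakayama's lemma, $D=0$. Since $N$ has positive rank, $U'$ is torsion, and hence $U'=0$.

Thus $U$ is free and $\pd_RM\le1$. The torsion module $\Tor^R_1(M,N)$ now embeds in the torsion-free module $U\otimes_RN$, so it is zero. Then $\pd_RN$ is finite, by \eqref{eq:additive}.
\end{proof}

We have not been able to decide whether the bound is sharp in the remaining cases.

\begin{question}
\label{quest}
Let $R$ be a Gorenstein local domain, and let $M$ and $N$ be nonzero $R$-modules satisfying $(S_a)$ and $(S_b)$, where $a+b\ge\dim R$. If $\pd_R(M\otimes_RN)$ is finite, must $\pd_RM$ and $\pd_RN$ be finite?
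\end{question}

The answer is yes when $\min\{a,b\}=0$, by \cite{CDK}, and when $\min\{a,b\}=1$, by Proposition~\ref{prop:gorenstein}. In particular it is yes when $\dim R\le3$.

\begin{thebibliography}{9}

\bibitem{AB}
M.~Auslander and M.~Bridger,
\newblock \emph{Stable module theory},
\newblock Mem. Amer. Math. Soc. \textbf{94}, American Mathematical Society, Providence, RI, 1969.

\bibitem{BH}
W.~Bruns and J.~Herzog,
\newblock \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics \textbf{39},
\newblock Cambridge University Press, Cambridge, 1993.

\bibitem{CDK}
O.~Celikbas, S.~Dey, and T.~Kobayashi,
\newblock On the projective dimension of tensor products of modules,
\newblock arXiv preprint, 2023.

\bibitem{CIPW}
O.~Celikbas, S.~B.~Iyengar, G.~Piepmeyer, and R.~Wiegand,
\newblock Torsion in tensor powers of modules,
\newblock \emph{Nagoya Math. J.} \textbf{219} (2015), 113--125; arXiv:1412.6454.

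\bibitem{EG}
E.~G.~Evans and P.~Griffith,
\newblock \emph{Syzygies}, London Mathematical Society Lecture Note Series \textbf{106},
\newblock Cambridge University Press, Cambridge, 1985.

\bibitem{Wa}
R.~B.~Warfield, Jr.,
\newblock Purity and algebraic compactness for modules,
\newblock \emph{Pacific J. Math.} \textbf{28} (1969), 699--719.

\end{thebibliography}

\end{document}
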